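\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}

\title[A short proof of the interval result]{A short proof of the Evertse--Ferretti interval
result for a set of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 11J68, 11J87}

\begin{document}

\begin{abstract}
Stephan has shown that the intervals in the interval result of Evertse and Ferretti can be chosen
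uniformly over a set of weights. His argument adapts the whole proof of Evertse and Ferretti. We
give a short direct proof. It uses no exterior powers, no Davenport lemma and no reduction to a
semistable case, and it assumes no version of the Subspace Theorem. The new step is an elementary
lemma on polynomials, which makes Roth's lemma for points on a line applicable to subspaces of any
codimension. In dimension $n$, with at most $R$ forms, the proof gives
$10^5n^8\delta^{-2}\log3R$ intervals. The earlier bounds are at least exponential in $n$, even
for one tuple of weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The interval result}
A tuple $L$ of linear forms in $n$ variables over a number field, a tuple $c$ of real weights and
a parameter $Q\ge1$ define a twisted height $H_{L,c,Q}$ on $\Qbar^n$. Evertse and Ferretti
\cite[Thm.~2.3]{EF13} proved that the points of small twisted height lie in one proper subspace
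$T(L,c)$, unless $Q$ is small or belongs to one of boundedly many intervals
$[Q_i,Q_i^{\omega_0})$. Their quantitative Subspace Theorem is deduced from this statement.

The main theorem of Stephan \cite[Thm.~2.1]{Ste26} lets $c$ run through a set $\cC$ of weights
with a common support and a common bound at each place. It gives one list of subspaces and one
list of intervals for the whole set, with lengths bounded independently of $\cC$. Stephan derives
the exponent $1/2$ in three complexity bounds from it.

The only proof we know of is the one in \cite{Ste26}. It consists of \S\S8--18 of \cite{EF13},
modified in three places. In the semistable case $T(L,c)=\{0\}$, one finds a gap in the successive
infima, moves it to the last position by passing to an exterior power, and levels the other infima
by Davenport's lemma. This produces hyperplanes, to which a generalised Roth lemma applies. The
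general case is reduced to the semistable one by constructing new forms and weights on
$\Qbar^n/T(L,c)$. For a set of weights, one must also sort $\cC$ by these quotient systems.

\subsection*{A direct proof}
We prove the theorem of \cite{Ste26}, with fewer intervals, as Theorem~\ref{thm:F}. The argument
stays in $\Qbar^n$ and keeps the given forms and weights. It has three steps.
\begin{itemize}
\item A small point outside $T=T(L,c)$ gives a basis $e_1,\dots,e_n$ whose twisted heights have a
  gap after some $e_k$. The span $U$ of $e_1,\dots,e_k$ has large height
  (Proposition~\ref{prop:gap}). We see this by applying Liouville's inequality to $U+T$, so no
  quotient is formed.
\item Suppose that this happens for $m$ widely spaced values of $Q$, each with its own weights.
  By the product formula, an auxiliary polynomial $P$ in $m$ blocks of $n$ variables, written in
  the $m$ bases, has no monomial that favours the small vectors (\S\ref{ss:poly}).
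\item Gaussian elimination shows that $P$ vanishes to high order along $U_1\times\dots\times U_m$.
  A suitable coefficient of $P$ is then a polynomial in $m$ variables with large index at a point
  of large height (Lemma~\ref{lem:line}). This contradicts Roth's lemma.
\end{itemize}
The third step replaces the exterior powers and Davenport's lemma. Its idea is visible for one
ternary form of degree $d$. If the form has multiplicity $2d/3$ at $(1:\alpha:\alpha')$ and degree
$d/3$ in $X_3$, then its leading coefficient with respect to $X_3$ has multiplicity at least $d/3$
at $(1:\alpha)$. A condition like the one on $X_3$ costs almost nothing, because in most monomials
each variable takes about its fair share of the degree, on average over the blocks.

We quote five standard results, stated in \S\ref{ss:quoted}. Four of them also underlie the
earlier proof: the absolute Minkowski theorem, Siegel's lemma, Hoeffding's inequality and Roth's
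lemma. The fifth is the arithmetic B\'ezout inequality. It bounds the height of $T(L,c)$ in a few
lines and replaces \cite[Prop.~17.5]{EF13}.

\subsection*{Prior work}
The plan of finding a gap in the successive minima, and of showing that the subspace below the gap
has large height, is Schmidt's \cite{Sch72,Sch80}. So is the reduction of a non-vanishing statement
to two variables per block, which he carries out for hyperplanes. Our auxiliary polynomial is that
of Faltings and W\"ustholz \cite{FW94} in the form of \cite[\S13]{EF13}, with two more conditions.
Letting its weights vary from block to block is the idea of \cite[\S3.1]{Ste26}, which refers to a
remark in \cite[\S6]{Ev10}. The count of the subspaces in Lemma~\ref{lem:T} repeats the argument of
\cite[Lemma~3.2]{Ste26}; finiteness statements of this kind begin with Vojta \cite{Voj89}.

The first half of the proof of Lemma~\ref{lem:line} can be read as an algebraic counterpart of
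Davenport's lemma. It rests on the behaviour of weights under triangular substitutions, which is
familiar from geometric invariant theory \cite[Ch.~2]{MFK94}. We have not found
Lemma~\ref{lem:line} itself, or a proof of the Subspace Theorem along these lines, in the
literature. The method of \cite{FW94} also avoids Davenport's lemma, but it needs an induction
over non-linear subvarieties and leads to much larger bounds \cite[\S1]{EF13}.

\section{The interval result for a set of weights}\label{sec:F}

The setting is that of \cite[\S2]{EF13}. Fix a number field $K$, with places $M_K$ and absolute
values $\|\cdot\|_v$ normalised as for the absolute height, and an integer $n\ge2$. For each
$v\in M_K$ let $L_1^{(v)},\dots,L_n^{(v)}$ be linearly independent linear forms in $n$ variables
over $K$. We assume that only finitely many distinct forms $L_1,\dots,L_r$ occur, and we fix
$R\ge r$. Thus $R\ge n$. Write
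\[
  \Delta_L=\prod_v\|\det(L_1^{(v)},\dots,L_n^{(v)})\|_v,\qquad
  H_L=\prod_v\max_{i_1<\dots<i_n}\|\det(L_{i_1},\dots,L_{i_n})\|_v.
\]
Weights $c=(c_{iv})$ are called \emph{normalised} if almost all of them vanish,
$\sum_ic_{iv}=0$ for each $v$, and $\sum_v\max_ic_{iv}\le1$.

The letter $u$ always runs over the places of a finite extension $E$ of $K$ that contains the
numbers under discussion. For $u$ above $v$ put $d(u|v)=[E_u:K_v]/[E:K]$, $L_i^{(u)}=L_i^{(v)}$
and $c_{iu}=d(u|v)c_{iv}$. The twisted height of $x\in\Qbar^n$ is
\[
  H_{L,c,Q}(x)=\prod_uH_u(x),\qquad H_u(x)=\max_i\|L_i^{(u)}(x)\|_u\,Q^{-c_{iu}}.
\]

For a subspace $U\subseteq\Qbar^n$, let $\cB_v(U)$ consist of the sets $I\subseteq\{1,\dots,n\}$
for which the $L_i^{(v)}$, $i\in I$, restrict to a basis of the dual of $U$. The weight of $U$ is
\[
  w(U)=\sum_vw_v(U),\qquad w_v(U)=\min_{I\in\cB_v(U)}\sum_{i\in I}c_{iv}.
\]
We define $\cB_u$ and $w_u$ in the same way. Among the proper subspaces that maximise
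$w(U)/(n-\dim U)$, exactly one has the least dimension \cite[(2.21)]{EF13}. This is $T(L,c)$.

\begin{theorem}\label{thm:F}
Let $0<\delta\le1$, let $S_1$ be a set of at most $R^n$ places of $K$, and let $\gamma_v\ge0$
$(v\in S_1)$ be reals with sum at most $1$. Let $\cC$ be a set of normalised weights $c$ with
$c_{iv}\le\gamma_v$ for $v\in S_1$ and $c_{iv}=0$ for $v\notin S_1$. Put
\[
  C_0=\max(H_L^{1/R},n^{1/\delta}),\qquad\omega_0=\delta^{-1}\log3R.
\]
\begin{enumerate}
\item[(a)] The number $J$ of distinct subspaces $T(L,c)$, $c\in\cC$, is at most
  $(n+1)\,2^{2^n\#S_1}$.
\item[(b)] There are reals $Q_1,\dots,Q_M\ge C_0$, with
  \[
    M\le10^5\,n^8\,\delta^{-2}\log3R,
  \]
  such that the intervals $[Q_i,Q_i^{\omega_0})$ contain every $Q\ge C_0$ that satisfies, for
  some $c\in\cC$,
  \begin{equation}\label{eq:exc}
    \{x\in\Qbar^n:H_{L,c,Q}(x)\le\Delta_L^{1/n}Q^{-\delta}\}\not\subseteq T(L,c).
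  \end{equation}
\end{enumerate}
\end{theorem}

The hypotheses, the numbers $C_0$ and $\omega_0$, and the bound for $J$ are those of
\cite[Thm.~2.1]{Ste26}. The number of intervals allowed there is $J\,n^{n\#S_1}m(n,R,\delta)$, for
an explicit integer
\[
  m(n,R,\delta)\le60n(n+3)\bigl(64000\,n^84^n(1+\log64nR)+2\bigr)\delta^{-2}(1+\log\delta^{-1}).
\]
Our bound for $M$ is smaller than the right-hand side alone. So Theorem~\ref{thm:F} contains that
theorem, and can replace it in the applications given in \cite{Ste26}.

\section{Tools}\label{sec:tools}

\subsection{Heights}
For a finite set $Z\subset\Qbar$ put
\[
  h_u(Z)=\log\max\bigl(1,\max_{z\in Z}\|z\|_u\bigr),\qquad h(Z)=\sum_uh_u(Z).
\]
The height of a number, of a family of vectors or of a polynomial is that of the set of all its
coordinates or coefficients. The logarithm of $\|\cdot\|_u$ of a sum of at most $n^a$ terms exceeds
that of the largest term by at most $a\,h_u(n)$.

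If a nonzero $z_u\in Z$ is chosen for every place $u$, then we have Liouville's inequality
\begin{equation}\label{eq:liouville}
  \sum_u\log\|z_u\|_u\ge-(\#Z-1)\,h(Z).
\end{equation}
Indeed, for each nonzero $z\in Z$ the numbers $h_u(Z)-\log\|z\|_u$ are non-negative and have sum
$h(Z)$. So the numbers $h_u(Z)-\log\|z_u\|_u$ have sum at most $\#Z\cdot h(Z)$.

\subsection{Quoted results}\label{ss:quoted}
\leavevmode
\begin{itemize}
\item \emph{The absolute Minkowski theorem} of Roy and Thunder \cite{RT96}, in the form of
  \cite[Cor.~7.2]{ES02} and \cite[Prop.~9.2]{EF13}. For normalised $c$ and $Q\ge1$, the product of
  the successive infima of $H_{L,c,Q}$ is at most $2^{n(n-1)/2}\Delta_L$. Hence $\Qbar^n$ has a
  basis with $\prod_iH_{L,c,Q}(e_i)\le2^{n^2/2}\Delta_L$.
\item \emph{Siegel's lemma} \cite{BV83}, \cite[\S2.9]{BG06}. A system of at most $N/2$ homogeneous
  linear equations in $N$ unknowns, with coefficients in a finite set $Z\subset K$, has a nonzero
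  solution in $K^N$ of height at most $h(Z)+\log N+O_K(1)$.
\item \emph{Hoeffding's inequality} \cite[Thm.~2]{Hoe63}. Let $Y_1,\dots,Y_m$ be independent
  random variables of mean zero, each with values in an interval of length $\ell$. For $\eps>0$,
  the probability that $\sum_sY_s>\ell\eps m$ is at most $e^{-2\eps^2m}$.
\item \emph{Roth's lemma}, as sharpened by Evertse \cite[Thm.~3]{Ev95}. Let $m\ge2$ and
  $0<\Theta\le1$. Let $d_1,\dots,d_m$ be positive integers with sum $|d|$ and with
  $d_s/d_{s+1}\ge2m^2/\Theta$ for $s<m$. Let $p\in\Qbar[z_1,\dots,z_m]$ be nonzero, of degree at
  most $d_s$ in $z_s$, and let $\alpha\in\Qbar^m$ satisfy
  \[
    d_s\,h(\alpha_s)>(3m^2/\Theta)^m\bigl(h(p)+2|d|\bigr)\qquad(1\le s\le m).
  \]
  Then $\Ind_\alpha p<m\Theta$. Here the index $\Ind_\alpha p$ is the least value of
  $\sum_s\mu_s/d_s$ over the monomials $z^\mu$ of $p(\alpha+z)$. (Evertse has $h_2(p)+|d|$ in the
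  last factor, with the Euclidean height $h_2(p)\le h(p)+|d|$.)
\item \emph{The arithmetic B\'ezout inequality} \cite[Cor.~2.11]{KPS01}, in the following special
  case. If a system of polynomials in $N$ variables, of degree at most $n$ and with coefficients
  in a finite set $Z$, has exactly one common zero $z\in\Qbar^N$, then
  $h(z)\le Nn^N\bigl(h(Z)+2\log(N+1)\bigr)$.
\end{itemize}

\subsection{Constants}
By the product formula, a linear change of coordinates over $K$ does not alter $\Delta_L$ or $H_L$.
So we may assume that the coordinate forms are among $L_1,\dots,L_r$. Let $G$ be the set of
quotients $\pm\Delta'/\Delta$, where $\Delta\ne0$ and $\Delta'$ are determinants of $n$-tuples of
the forms. It contains the coefficients of the forms. By Cramer's rule it also contains the
coefficients that express the coordinates in terms of $L_1^{(v)},\dots,L_n^{(v)}$, for every $v$.
The quotients with a given $\Delta$ form a set of height $\log H_L$. Put
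\[
  \beta_u=h_u(G)+h_u(n),\qquad\beta=\sum_u\beta_u.
\]
Then
\[
  \max(\log n,\log\Delta_L)\le\beta\le R^n\log H_L+\log n\le R^{2n}\log C_0.
\]

For a family $b=(b_1,\dots,b_l)$ of $l\le n$ vectors, let $\cD(b)$ be the set of $l\times l$
minors of the $r\times l$ matrix $(L_i(b_j))$; for $l=0$ it is $\{1\}$. Each minor is a sum of at
most $n^{2n}$ products of $l$ elements of $G$ and $l$ coordinates. Therefore
\begin{equation}\label{eq:minors}
  \#\cD(b)\le R^n,\qquad h(\cD(b))\le n\bigl(h(b)+2\beta\bigr).
\end{equation}

Finally put
\[
  g=\frac\delta{2n},\qquad\eps=\frac\delta{20n^3},\qquad\kappa=\frac g{2n^3R^n},\qquad
  m=\lceil n\eps^{-2}\log R\rceil,\qquad q_0=m^{4m}\log C_0.
\]
We have $6/\kappa\le mR^n$ and $R^{3n}\le e^m\le m^{m-2}$, so $6\beta/\kappa\le m^{m-1}\log C_0$.
Since $m\ge2n^2$ and $m\ge1/\eps$, it follows that
\begin{equation}\label{eq:large}
  \kappa q\ge6m^{3m+1}\beta\ge n^{n^2}\beta\quad\text{and}\quad\eps q\ge2n^2\beta
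  \qquad\text{for all }q\ge q_0.
\end{equation}

\section{Proof of Theorem~\ref{thm:F}}\label{sec:proof}

\subsection{The exceptional subspace}

\begin{lemma}\label{lem:T}
Part \textup{(a)} of Theorem~\ref{thm:F} holds. Moreover, for $c\in\cC$ the space $T=T(L,c)$ has
a basis of height at most $n^{n^2}\beta$, and $w(W)\le w(T)$ for every subspace $W\supseteq T$.
\end{lemma}

\begin{proof}
Let $t=\dim T$. Suppose that a subspace $T'$ satisfies
\begin{equation}\label{eq:rigid}
  \dim T'=t,\qquad\cB_v(T')\subseteq\cB_v(T)\quad(v\in S_1).
\end{equation}
Then $w(T')\ge w(T)$, and so $T'=T$ by the definition of $T$. In particular $T$ is determined by
$t$ and the sets $\cB_v(T)$, $v\in S_1$. This gives (a).

For the height we may assume $t>0$. Choose a basis of $T$ whose matrix contains a $t\times t$
identity matrix, and regard the other $N=t(n-t)\le n^2/4$ entries as unknowns. For the span $T'$
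of such vectors $b_1,\dots,b_t$, condition \eqref{eq:rigid} says that certain minors of
$(L_i(b_j))$ vanish. These equations have degree at most $n$, their coefficients form a set of
height at most $2n\beta$, and they have exactly one solution. By the B\'ezout inequality its
height is at most $Nn^N\cdot4n\beta\le n^{n^2}\beta$.

Finally, $w(T)\ge0$ by comparison with $\{0\}$. A proper subspace $W\supseteq T$ therefore has
$w(W)\le w(T)(n-\dim W)/(n-t)\le w(T)$, and the whole space has weight $0$.
\end{proof}

\subsection{A subspace of large height}

\begin{proposition}\label{prop:gap}
Suppose that $c\in\cC$ and $Q=e^q$ satisfy \eqref{eq:exc}, with $q\ge q_0$. Then there are a basis
$e_1,\dots,e_n$ of $\Qbar^n$, with twisted heights $H_{L,c,Q}(e_i)=Q^{\lambda_i}$, and an index
$0<k<n$ such that
\begin{enumerate}
\item[(i)] $\lambda_1\le\dots\le\lambda_n\le\lambda_1+2n$ and $\sum_i\lambda_i\le\eps$;
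\item[(ii)] $\lambda_{k+1}-\lambda_k\ge g$;
\item[(iii)] in every basis of $U=\langle e_1,\dots,e_k\rangle$, some vector has a coordinate of
  height at least $\kappa q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a basis from Minkowski's theorem, and a point $x\notin T=T(L,c)$ from \eqref{eq:exc}. Some
basis vector outside $T$ occurs in the expansion of $x$. Replace it by $x$ if this lowers its
twisted height, and order the basis by twisted height. By \eqref{eq:large} we have
$\sum_i\lambda_i\le n^2\beta/q\le\eps$, and some $e_i\notin T$ has
$\lambda_i\le-\delta+\beta/q\le-ng$.

A nonzero coordinate $y$ of $e_1$ is a combination of the $L_i^{(u)}(e_1)$ with coefficients in
$G$. So $\log\|y\|_u\le\beta_u+q\max_ic_{iu}+\log H_u(e_1)$. Summing over $u$ gives
$\lambda_1\ge-1-\eps$. Hence
$\lambda_n-\lambda_1\le\sum_i(\lambda_i-\lambda_1)\le\eps+n(1+\eps)\le2n$, and (i) holds.

The $n$ intervals $(-jg,-(j-1)g]$, $1\le j\le n$, contain at most $n-1$ of the $\lambda_i$. Choose
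an empty one, and let $k$ be the number of indices $i$ with $\lambda_i$ below it. Then
$\lambda_k\le-g$ and $U\not\subseteq T$, and (ii) holds if $k<n$. It remains to prove (iii). This
also excludes $k=n$, since the standard basis has height $0$.

Put $W=U+T$. For each $u$ choose a set $I_u\in\cB_u(W)$ at which $w_u(W)$ is attained. For a basis
$b$ of $W$ put
\[
  \Sigma=\sum_u\log\bigl\|\det\bigl(L_i^{(u)}(b_j)\bigr)_{i\in I_u,\,j}\bigr\|_u.
\]
The determinants are nonzero, and by the product formula $\Sigma$ does not depend on $b$. We
estimate it in two bases. By Lemma~\ref{lem:T} and \eqref{eq:large}, $T$ has a basis $b_T$ of
height at most $\kappa q$. Also $\beta\le\kappa q$.

First let $b$ consist of $b_T$ and of vectors $e_j$, $j\in F$, where
$\emptyset\ne F\subseteq\{1,\dots,k\}$. Expand the determinant at $u$ along the columns of the
$e_j$. This gives at most $n^n$ terms. Up to sign, a nonzero term is a minor from $\cD(b_T)$ with
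row set $I'\in\cB_u(T)$, $I'\subseteq I_u$, times a product of entries $L_i^{(u)}(e_j)$ in which
each $i\in I_u\setminus I'$ and each $j\in F$ occurs once. We have
\[
  \|L_i^{(u)}(e_j)\|_u\le H_u(e_j)\,Q^{c_{iu}},\qquad
  \sum_{i\in I_u\setminus I'}c_{iu}\le w_u(W)-w_u(T).
\]
Summing over $u$ and using \eqref{eq:minors} and Lemma~\ref{lem:T}, we get
\[
  \Sigma\le n\beta+h(\cD(b_T))+q\sum_{j\in F}\lambda_j+q\bigl(w(W)-w(T)\bigr)\le4n\kappa q-gq.
\]

Now suppose that $U$ has a basis violating (iii). From it and $b_T$ we can select a basis $b$ of
$W$ with $h(b)\le(n^2+1)\kappa q$. Then \eqref{eq:liouville} and \eqref{eq:minors} give
\[
  \Sigma\ge-(R^n-1)\,n(n^2+3)\kappa q.
\]
The two estimates imply $g\le R^nn(n^2+3)\kappa<2n^3R^n\kappa=g$, which is absurd.
\end{proof}

\subsection{From subspaces to points on a line}\label{ss:line}
This subsection is pure algebra. We consider polynomials over $\Qbar$ in $m$ blocks
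$X_s=(X_{s1},\dots,X_{sn})$ that have \emph{multidegree} $d$, that is, are homogeneous of degree
$d_s\ge1$ in $X_s$. For a real $m\times n$ array $a$, the \emph{$a$-weight} of a monomial $X^\nu$
is
\[
  [a,\nu]=\sum_{s=1}^m\sum_{i=1}^na_{si}\Bigl(\frac{\nu_{si}}{d_s}-\frac1n\Bigr).
\]
Let $\ord_aP$ and $\deg_aP$ be the least and the greatest $a$-weight of a monomial of $P\ne0$. For
a tuple $C=(C_s)$ of invertible matrices put $P_C=P(C_1X_1,\dots,C_mX_m)$, so that
$(P_C)_{C'}=P_{CC'}$. This substitution replaces $X_{si}$ by $\sum_j(C_s)_{ij}X_{sj}$. Hence
\begin{equation}\label{eq:mono}
\begin{aligned}
  \ord_aP_C&\ge\ord_aP&&\text{if $a_{sj}\ge a_{si}$ whenever $(C_s)_{ij}\ne0$},\\
  \deg_aP_C&\le\deg_aP&&\text{if $a_{sj}\le a_{si}$ whenever $(C_s)_{ij}\ne0$}.
\end{aligned}
\end{equation}

For each $s$, let $B_s$ be an $n\times n$ matrix whose leading principal minors are all nonzero,
and let $0<k_s<n$. There is a unique matrix
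\[
  A_s=\begin{pmatrix}I_{k_s}&0\\ *&I_{n-k_s}\end{pmatrix}
\]
whose first $k_s$ columns span the same space as those of $B_s$. Fix indices $j_s\le k_s<i_s$ and
put $\alpha_s=(A_s)_{i_sj_s}$. Define arrays $\chi$ and $\psi$ of zeros and ones by
\[
  \chi_{si}=1\iff i>k_s,\qquad\psi_{si}=1\iff i>k_s\text{ and }i\ne i_s.
\]

\begin{lemma}\label{lem:line}
Let $\rho$ be an array with non-decreasing rows, and put $\lambda=\rho+g\chi$. For every $P\ne0$
of multidegree $d$ there is a nonzero polynomial $p(z_1,\dots,z_m)$, of degree at most $d_s$ in
$z_s$, whose nonzero coefficients are coefficients of $P$ and which satisfies
\[
  \Ind_\alpha p\ge\frac mn+\frac{\ord_\lambda P_B-\deg_\rho P}g-\deg_\psi P.
\]
\end{lemma}

\begin{proof}
By Gaussian elimination, $\Lambda_s=B_sV_s$ is lower triangular for some invertible upper
triangular $V_s$. The rows of $\lambda$ and $\rho$ are non-decreasing, so \eqref{eq:mono} gives
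\[
  \ord_\lambda P_\Lambda\ge\ord_\lambda P_B,\qquad\deg_\rho P_\Lambda\le\deg_\rho P.
\]
Also $A_s=\Lambda_sC_s$, where $C_s$ is block diagonal with blocks of sizes $k_s$ and $n-k_s$.
Using \eqref{eq:mono} again, and then $g\chi=\lambda-\rho$, we obtain
\begin{equation}\label{eq:along}
  \ord_\chi P_A\ge\ord_\chi P_\Lambda\ge\frac{\ord_\lambda P_B-\deg_\rho P}g.
\end{equation}

Next we isolate the entries $\alpha_s$. Put $\theta_{si}=0$ for $i\in\{i_s,j_s\}$, $\theta_{si}=-1$
for the other $i\le k_s$, and $\theta_{si}=1$ for the other $i>k_s$. Let $P'$ be the sum of the
terms of $P$ of greatest $\theta$-weight. Every nonzero off-diagonal entry $(A_s)_{ij}$ with
$(i,j)\ne(i_s,j_s)$ has $\theta_{sj}<\theta_{si}$. So the part of $P_A$ of $\theta$-weight
$\deg_\theta P$ arises from $P'$ by the substitutions
\[
  X_{si_s}\mapsto X_{si_s}+\alpha_sX_{sj_s}\qquad(1\le s\le m)
\]
alone. View $P'$ as a polynomial in the variables with $\theta_{si}\ne0$. Take one of its
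monomials $\mathfrak m$, with coefficient $P^*\ne0$. Then $P^*$ is homogeneous in each pair
$(X_{sj_s},X_{si_s})$. Define $p$ by replacing these pairs by $(1,z_s)$ in $P^*$. By homogeneity
no two terms are merged, so $p\ne0$ and its nonzero coefficients are coefficients of $P$.

Let $z^\mu$ be a monomial of $p(\alpha+z)$. Then $P_A$ has a monomial $X^\nu$ with
$\nu_{si_s}=\mu_s$ for all $s$, whose part in the variables with $\theta_{si}\ne0$ is
$\mathfrak m$. The $\psi$-weight of a monomial depends only on that part, so
$[\psi,\nu]\le\deg_\psi P$. Therefore
\[
  \sum_s\frac{\mu_s}{d_s}-\frac mn=[\chi,\nu]-[\psi,\nu]\ge\ord_\chi P_A-\deg_\psi P,
\]
and \eqref{eq:along} completes the proof.
\end{proof}

\subsection{The auxiliary polynomial}\label{ss:poly}
Call $q$ \emph{exceptional} if $Q=e^q$ is at least $C_0$ and satisfies \eqref{eq:exc} for some
$c\in\cC$.

\begin{proposition}\label{prop:chain}
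There are no exceptional $q_1,\dots,q_m$ with $q_1\ge q_0$ and $q_{s+1}\ge m^4q_s$ for $1\le s<m$.
\end{proposition}

\begin{proof}
Suppose that there are, and let $c^{(s)}\in\cC$ belong to $q_s$. Proposition~\ref{prop:gap} gives
bases $(e_{si})_i$, an array $\lambda=(\lambda_{si})$ and indices $k_s$. Let $B_s$ have the columns
$e_{s1},\dots,e_{sn}$. In the $s$-th block we permute the coordinates so that the leading principal
minors of $B_s$ are nonzero, and we write the forms in the permuted coordinates. This changes no
height. Define $A_s$ as in \S\ref{ss:line}. By (iii) we can choose $j_s\le k_s<i_s$ such that
\[
  h(\alpha_s)\ge\kappa q_s.
\]
This fixes $\chi$ and $\psi$. By (i) and (ii), the rows of $\rho=\lambda-g\chi$ are
non-decreasing.

Let $D$ be a large real number and $d_s=\lceil D/q_s\rceil$. Below, $O(1)$ denotes quantities
bounded independently of $D$ and of the monomials involved. For a monomial $X^\nu$ of
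multidegree $d$,
\begin{equation}\label{eq:degrees}
  \nu_{si}q_s=D\nu_{si}/d_s+O(1),\qquad|d|\le mD/q_1+O(1).
\end{equation}

\emph{Construction.} For $P$ of multidegree $d$ and $v\in M_K$, define $P_v$ by
\[
  P(X_1,\dots,X_m)=P_v\bigl(L^{(v)}(X_1),\dots,L^{(v)}(X_m)\bigr),\qquad
  L^{(v)}=(L_1^{(v)},\dots,L_n^{(v)}).
\]
Let $c_v$ be the array $(c_{iv}^{(s)})_{s,i}$. We require
\begin{equation}\label{eq:conditions}
  \deg_{c_v}P_v\le n\gamma_v\eps m\quad(v\in S_1),\qquad\deg_\rho P\le2n\eps m,\qquad
  \deg_\psi P\le\eps m.
\end{equation}
Each of these conditions excludes the monomials with $[a,\nu]>\ell\eps m$, where every row of the
array $a$ lies in an interval of length $\ell$. For $a=c_v$ the interval is
$[-(n-1)\gamma_v,\gamma_v]$. Choose $X^\nu$ uniformly among the $N\le n^{|d|}$ monomials of
multidegree $d$. The contributions of the blocks to $[a,\nu]$ are independent, and each lies in an
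interval of length $\ell$. They have mean zero, since $\nu_{si}/d_s$ has mean $1/n$ by symmetry.
By Hoeffding's inequality each condition excludes at most $Ne^{-2\eps^2m}\le NR^{-2n}$ monomials.

So \eqref{eq:conditions} amounts to at most $(R^n+2)R^{-2n}N\le N/2$ linear equations in the
coefficients of $P$. The coefficients of these equations are coefficients of products of $|d|$
linear forms with coefficients in $G$, so they form a set of height at most $|d|\beta$. Siegel's
lemma gives a solution $P\ne0$ with
\[
  h(P)\le2\beta|d|+O(1).
\]

\emph{The product formula.} We claim that, for large $D$,
\begin{equation}\label{eq:ord}
  \ord_\lambda P_B\ge-2n\eps m.
\end{equation}
Let $fX^\nu$ be a nonzero term of $P_B$, and let $u$ lie above $v$. A coefficient of $P_v$ is a sum
of at most $n^{2|d|}$ terms, each a coefficient of $P$ times $|d|$ elements of $G$. We get $P_B$
from $P_v$ by replacing $X_{si}$ by $\sum_jL_i^{(v)}(e_{sj})X_{sj}$. So $f$ is again a sum of at
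most $n^{2|d|}$ terms. Each is the coefficient of a monomial $X^\mu$ of $P_v$ times a product of
numbers $L_i^{(v)}(e_{sj})$, in which $(s,i)$ occurs $\mu_{si}$ times and $(s,j)$ occurs
$\nu_{sj}$ times. With $H_u(e_{sj})$ formed from $c^{(s)}$ and $q_s$, this gives
\[
  \log\|f\|_u\le h_u(P)+4|d|\beta_u+\sum_{s,j}\nu_{sj}\log H_u(e_{sj})
  +d(u|v)\max_\mu\sum_{s,i}\mu_{si}q_sc_{iv}^{(s)},
\]
where $X^\mu$ runs over the monomials of $P_v$. The maximum is $0$ for $v\notin S_1$. For
$v\in S_1$ it equals $D\deg_{c_v}P_v+O(1)$, by \eqref{eq:degrees} and because the rows of $c_v$
have sum zero. Summing over $u$ and using \eqref{eq:conditions}, we find
\[
  0\le6\beta|d|+D\Bigl([\lambda,\nu]+\frac1n\sum_{s,j}\lambda_{sj}\Bigr)+Dn\eps m+O(1).
\]
Here $6\beta|d|\le D\eps m+O(1)$ by \eqref{eq:large} and \eqref{eq:degrees}, and
$\sum_{s,j}\lambda_{sj}\le\eps m$ by (i). Thus $[\lambda,\nu]\ge-(n+1+1/n)\eps m-O(1)/D$. Since
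$n+1+1/n<2n$, this proves \eqref{eq:ord}.

\emph{The contradiction.} By \eqref{eq:conditions} and \eqref{eq:ord}, Lemma~\ref{lem:line} gives
a polynomial $p\ne0$ with $h(p)\le h(P)$ and
\[
  \Ind_\alpha p\ge m\Bigl(\frac1n-\frac{4n\eps}g-\eps\Bigr)
  =m\Bigl(\frac3{5n}-\eps\Bigr)\ge\frac m{2n}.
\]
We check the hypotheses of Roth's lemma with $\Theta=1/(2n)$, for large $D$. The ratio
$d_s/d_{s+1}$ tends to $q_{s+1}/q_s\ge m^4>4nm^2$. Since $6n\le m$ and $2\le3\beta$, it follows
from \eqref{eq:degrees} and \eqref{eq:large} that
\[
  (6nm^2)^m\bigl(h(p)+2|d|\bigr)\le5m^{3m}\beta|d|+O(1)\le\tfrac56\kappa D+O(1)
  <\kappa D\le d_sh(\alpha_s).
\]
So Roth's lemma gives $\Ind_\alpha p<m/(2n)$, a contradiction.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Part (a) is in Lemma~\ref{lem:T}. For (b), let $j_0<j_1<\cdots$ be the integers $j\ge0$ for which
the interval $[\omega_0^j\log C_0,\,\omega_0^{j+1}\log C_0)$ contains an exceptional number. As the
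$Q_i$ we take the numbers $C_0^{\omega_0^j}$ for these $j$. It remains to count them.

Put $\ell=\lceil4\log m/\log\omega_0\rceil+1$, and suppose that there are more than $2m\ell$. For
$1\le s\le m$ choose an exceptional $q_s$ in the interval with index $j_{(m+s)\ell}$. Then
$q_1\ge\omega_0^{m\ell}\log C_0\ge q_0$ and $q_{s+1}/q_s\ge\omega_0^{\ell-1}\ge m^4$. This
contradicts Proposition~\ref{prop:chain}. Hence $M\le2m\ell$.

Now $m\le400n^7\delta^{-2}\log3R\le n^{16}\omega_0^2$ and $\log\omega_0\ge\log\log6>1/2$. So
$\ell\le10+128\log n\le60n$, and $M\le10^5n^8\delta^{-2}\log3R$.
\end{proof}

\section{Remarks}

\begin{remark}
For one tuple $c$ of normalised weights, no bound for the size of the support $S_1$ is needed.
That bound was used only to count the conditions \eqref{eq:conditions}. Put
$\gamma_v=\max_ic_{iv}$ and $\sigma_i(\nu)=\sum_s(1/n-\nu_{si}/d_s)$. In place of the conditions
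indexed by $S_1$, require $\sigma_i(\nu)\le\eps m$ for all $i$ and all monomials $X^\nu$ of all
$P_v$. This requirement depends on $v$ only through the set $\{L_1^{(v)},\dots,L_n^{(v)}\}$. So it
consists of at most $n\binom rn\le R^n$ conditions of the same kind as before. Since
$\sum_i\sigma_i(\nu)=0$, it implies
\[
  [c_v,\nu]=\sum_i(\gamma_v-c_{iv})\,\sigma_i(\nu)\le n\gamma_v\eps m,
\]
and the rest of the proof is unchanged. This proves \cite[Thm.~2.3]{EF13} in general, with
$10^5n^8\delta^{-2}\log3R$ intervals in place of
$10^52^{2n}n^{10}\delta^{-2}\log(3\delta^{-1}R)$.
\end{remark}

\begin{remark}
The factor $4^n$ in the earlier bounds reflects the dimension of the exterior power. The factor
$J\,n^{n\#S_1}$ in \cite{Ste26} counts the quotient systems. Both disappear with the constructions
that caused them. The factor $\delta^{-2}$ comes from Hoeffding's inequality and remains. So
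Theorem~\ref{thm:F} does not change the exponent $1/2$ in the complexity bounds of \cite{Ste26}.
\end{remark}

\end{document}
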